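\documentclass{amsart}
\usepackage{amssymb}
\usepackage{shuffle}

\title[Shuffle product of desingularized MZFs: a short proof]
{A short proof of the shuffle product formula for desingularized
multiple zeta functions at integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\desLi}{{\rm Li}^{\rm des}}
\newcommand{\deszeta}{\zeta^{\rm des}}
\newcommand{\veck}{{\bf k}}
\newcommand{\vecs}{{\bf s}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sh}{\shuffle_0}

\begin{document}

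\begin{abstract}
Komiyama and Shinohara proved that the values of the desingularized multiple
zeta functions at arbitrary integer points obey a shuffle product formula.
We give a short, self-contained proof. One integration by parts, applied to
one variable at a time, identifies each value with an iterated
integral/derivative evaluated at the origin. The formula then follows from
the Leibniz rule.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Our subject is the {\it desingularized multiple zeta function}
(desingularized MZF for short) of Furusho, Komori, Matsumoto and Tsumura
(\cite{FKMT}). It is given by
\begin{equation}\label{eqn:Hankel}
 \deszeta_r(s_1,\dots,s_r)
 =\prod_{m=1}^r\frac{1}{(e^{2\pi i s_m}-1)\Gamma(s_m)}
  \int_{\mathcal C^r}\prod_{m=1}^r f(t_m+\cdots+t_r)\,t_m^{s_m-1}\,dt_m,
\end{equation}
where $\mathcal C$ is the Hankel contour (see \S\ref{subsec:definition}) and
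\[
 B(z):=\frac{z}{e^z-1},\qquad
 f(z):=B'(z)=\frac{1}{e^z-1}-\frac{ze^z}{(e^z-1)^2}.
\]
It is shown in \cite{FKMT} that $\deszeta_r$ is entire, although it is a
finite combination, with polynomial coefficients, of shifted Euler--Zagier
multiple zeta functions. In particular it has a value at every integer point.

Komiyama found shuffle-type formulas for products of these values, first at
non-positive integer points (\cite{K1}), and then when just one of the two
factors is taken at such a point (\cite{K2}). The restriction on the signs
was removed by Komiyama and Shinohara. We give a new proof of their main
theorem (\cite[Theorem 4.8]{KS}),\footnote{All numbering of, and comparison
with, \cite{KS} refers to its arXiv version.} which reads as follows.

\bigskip
\noindent
\textbf{Theorem \ref{thm:main}.}
\textit{For every $\veck=(k_1,\dots,k_r)\in\Z^r$ we have
\[
 \lim_{t\to1-0}\desLi(\veck)(t)=\deszeta_r(\veck),
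\]
and $1\mapsto1$, $j^{k_r}y\cdots j^{k_1}y\mapsto\deszeta_r(\veck)$ defines a
$\Q$-algebra homomorphism $(\mathcal H,\sh)\to\R$.}
\bigskip

Here $\mathcal H$ is the shuffle algebra of Ebrahimi-Fard, Manchon and Singer
(Definition \ref{def:H}), and $\desLi(\veck)(t)$ is an iterated
integral/derivative introduced in \cite{KS} (Definition \ref{def:Li}).

The difficulty lies in connecting the contour integral \eqref{eqn:Hankel}
with $\desLi(\veck)(t)$. In \cite[\S3, \S4, Appendix A]{KS} this is done
indirectly. A deformation $\widehat\zeta^{\rm des}_r(\vecs)(t)$ of
\eqref{eqn:Hankel} is constructed. Both it and $\desLi(\veck)(t)$ are expanded
in multiple polylogarithms and powers of $\log t$, the two expansions are
matched by combinatorial identities, and finally $t$ is sent to $1$. We know
of no other proof for arbitrary integer points.

We need neither the deformation nor the expansions. In the coordinate
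$x=-\log t$ all the functions involved are smooth at $x=0$, so we can work at
that point from the start. Put $D=-d/dx$ and $J=D^{-1}=\int_x^\infty$. The
following statement is then proved directly, by an argument that does not
distinguish the signs of the $k_m$.

\bigskip
\noindent
\textbf{Theorem \ref{thm:key}.}
\textit{For every $\veck\in\Z^r$ we have
\[
 \deszeta_r(\veck)
 =J^{k_r}\bigl[fJ^{k_{r-1}}[\,\cdots fJ^{k_1}[f]\cdots]\bigr](0).
\]}
\medskip

The ingredients have the following origins. The passage from such iterated
expressions to the product $\sh$ is due to \cite[\S3.1]{EMS} and was adapted
in \cite[Lemma 2.12]{KS}. The substitution $t=e^z$ appears in
\cite[Proposition 2.13]{KS} for non-positive indices. It is classical that
$x_+^{s-1}/\Gamma(s)$ can be continued in $s$ by partial integration and
interpolates between repeated integration and differentiation
(\cite[Chapter I]{GS}). Joyner (\cite{J}) used Mellin transforms to write
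multiple zeta functions as iterated integrals with complex exponents. Our
contribution is to apply this classical device to \eqref{eqn:Hankel}, one
variable at a time (\S\ref{subsec:key}). Every result that we use is proved
below.

The paper is arranged as follows. In \S\ref{sec:des}, we recall $\deszeta_r$
and write it as a real integral. In \S\ref{sec:shuffle}, we set up
$\mathcal H$ and $\desLi(\veck)(t)$. In \S\ref{sec:main}, we prove the two
theorems. Appendix \ref{sec:appendix}, which the proof does not use, explains
a point of care in the definition of $\mathcal H$.

\section{The desingularized MZFs}\label{sec:des}

This section recalls material from \cite{FKMT}. We give the definition in
\S\ref{subsec:definition} and pass to a real integral in \S\ref{subsec:real}.

\subsection{Definition}\label{subsec:definition}

The functions $B$ and $f$ are holomorphic for $|\im z|<2\pi$, and the explicit
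formula for $f$ gives
\begin{equation}\label{eqn:bound}
 f(z)=O(e^{-\re z/2})\qquad(\re z\ge-1,\ |\im z|\le1).
\end{equation}
Fix $r\in\N$ and $0<\varepsilon<1/(2r)$. The Hankel contour $\mathcal C$ runs
from $+\infty$ to $\varepsilon$ with $\arg t=0$, once round the circle
$|t|=\varepsilon$, and back to $+\infty$ with $\arg t=2\pi$.

\begin{defn}[{\cite[Definition 3.1]{FKMT}}]
For $\vecs=(s_1,\dots,s_r)\in(\C\setminus\Z)^r$, the number
$\deszeta_r(\vecs)$ is the limit, as the real number $c\ne1$ tends to $1$, of
the right-hand side of \eqref{eqn:Hankel} with $f$ replaced by
\[
 f_c(z):=\frac1{1-c}\left(\frac1{e^z-1}-\frac{c}{e^{cz}-1}\right).
\]
\end{defn}

The values at integer points are defined through the next proposition. We
include its short proof for completeness.

\begin{prop}[{\cite[Theorem 3.4]{FKMT}}]\label{prop:entire}
Equation \eqref{eqn:Hankel} holds on $(\C\setminus\Z)^r$, and $\deszeta_r$
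extends to an entire function on $\C^r$.
\end{prop}

\begin{proof}
We have
\[
 f_c(z)=\frac{B(z)-B(cz)}{(1-c)z}=\frac1{1-c}\int_c^1f(uz)\,du.
\]
So at the points $z=t_m+\cdots+t_r$ we have $f_c(z)\to f(z)$, and
$f_c(z)=O(e^{-\re z/4})$ uniformly for $0<|c-1|\le1/2$ by \eqref{eqn:bound}.
Dominated convergence gives \eqref{eqn:Hankel}. The integral in
\eqref{eqn:Hankel} is entire in $\vecs$, and the factor in front of it has
only simple poles, along the hyperplanes $s_m=n\in\N$. On such a hyperplane
the integral over $t_m$ vanishes by Cauchy's theorem, so the poles cancel.
\end{proof}

\subsection{A real integral expression}\label{subsec:real}

Next we shrink the contour onto the half-line.

\begin{lem}\label{lem:real}
If $\re s_m>0$ for all $m$, then
\[
 \deszeta_r(\vecs)=\int_{(0,\infty)^r}\prod_{m=1}^r
 f(x_m+\cdots+x_r)\frac{x_m^{s_m-1}}{\Gamma(s_m)}\,dx_m.
\]
\end{lem}

\begin{proof}
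By continuity we may assume that no $s_m$ is an integer. By Cauchy's theorem
the integral in \eqref{eqn:Hankel} does not depend on $\varepsilon$, and by
\eqref{eqn:bound} its integrand is
$O(\prod_me^{-\re t_m/2}|t_m|^{\re s_m-1})$. Let $\varepsilon\to0$. The part
in which $t_m$ lies on the circle is $O(\varepsilon^{\re s_m})$, and the two
rays in the variable $t_m$ combine to $(e^{2\pi is_m}-1)\int_0^\infty$.
\end{proof}

\section{The shuffle algebra and $\desLi(\veck)(t)$}\label{sec:shuffle}

In \S\ref{subsec:H} we recall the algebra $\mathcal H$. In \S\ref{subsec:Li}
we map it to an algebra of smooth functions on $[0,\infty)$ and recognize
$\desLi(\veck)(t)$ in the image.

\subsection{The algebra $\mathcal H$}\label{subsec:H}

Take letters $d,j,y$ with $dj=jd=1$, and write $j^{-k}=d^k$. Let $\mathcal W$
be the $\Q$-vector space whose basis consists of the {\it admissible words}
$j^{k_r}y\cdots j^{k_1}y$ ($r\ge0$, $k_m\in\Z$), including the empty word $1$.
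The bilinear product $\sh$ on $\mathcal W$ is defined by $1\sh w=w\sh1=w$ and
\begin{equation}\label{eqn:rules}
\begin{aligned}
 yu\sh v=u\sh yv&=y(u\sh v),\\
 ju\sh jv&=j(u\sh jv)+j(ju\sh v),\\
 du\sh dv&=d(u\sh dv)-u\sh d^2v,\\
 du\sh jv&=d(u\sh jv)-u\sh v,\\
 ju\sh dv&=d(ju\sh v)-u\sh v,
\end{aligned}
\end{equation}
where the words on the left are admissible and written in reduced form. This
recursion terminates. Indeed, attach to a pair of non-empty words
$(j^ky\cdots,\ j^ly\cdots)$ the triple $(n,|k|,|l|)$, where $n$ is the total
number of letters $y$. Then every product on the right of \eqref{eqn:rules}
has an empty factor or a lexicographically smaller triple. Note also that
$\sh$ preserves the total number of letters $y$.

\begin{defn}[{\cite[\S3.1]{EMS}}]\label{def:H}
We put $\mathcal H:=\mathcal W/\mathcal L$, where $\mathcal L$ is the
two-sided ideal of $(\mathcal W,\sh)$ generated by the elements
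\begin{equation}\label{eqn:generators}
 j^k\{d(u\sh v)-du\sh v-u\sh dv\}
\end{equation}
with $k\in\Z$ and non-empty admissible words $u,v$ (see also Appendix
\ref{sec:appendix}).
\end{defn}

\subsection{Definition of $\desLi(\veck)(t)$}\label{subsec:Li}

Let $\mathcal S$ be the space of smooth functions
$\varphi\colon[0,\infty)\to\R$ such that $\varphi^{(n)}(x)=O(e^{-x/2})$ for
each $n\ge0$. It is closed under multiplication, and $f\in\mathcal S$ by
\eqref{eqn:bound} and Cauchy's estimate. The operators
\[
 D[\varphi](x):=-\varphi'(x),\qquad
 J[\varphi](x):=\int_x^\infty\varphi(z)\,dz
\]
map $\mathcal S$ to itself and are inverse to each other, and $D$ satisfies
the Leibniz rule. Thus $J^k$ acts on $\mathcal S$ for every $k\in\Z$. We
define a $\Q$-linear map $\psi\colon\mathcal W\to\R\oplus\mathcal S$ by
$\psi(1):=1$ and
\[
 \psi(j^{k_r}y\cdots j^{k_1}y)
 :=J^{k_r}\bigl[fJ^{k_{r-1}}[\,\cdots fJ^{k_1}[f]\cdots]\bigr].
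\]
In other words, $\psi$ turns left multiplication by $y$ into multiplication by
$f$ and, on non-empty words, left multiplication by $j$ and $d$ into $J$ and
$D$.

\begin{lem}[{cf.\ \cite[Lemma 3.6]{EMS}}]\label{lem:psi}
We have $\psi(w\sh w')=\psi(w)\psi(w')$ for all $w,w'\in\mathcal W$, and
$\psi(\mathcal L)=0$.
\end{lem}

\begin{proof}
The first claim is clear if $w$ or $w'$ is $1$. For other words we use
induction along the recursion \eqref{eqn:rules}. Put $U=\psi(u)$ and
$V=\psi(v)$. By the induction hypothesis, $\psi$ sends the right-hand sides of
\eqref{eqn:rules} to the right-hand sides of
\begin{align*}
 (fU)\cdot V=U\cdot(fV)&=f\cdot UV,\\
 JU\cdot JV&=J[U\cdot JV]+J[JU\cdot V],\\
 DU\cdot DV&=D[U\cdot DV]-U\cdot D^2V,\\
 DU\cdot JV&=D[U\cdot JV]-UV,\\
 JU\cdot DV&=D[JU\cdot V]-UV.
\end{align*}
The first identity is trivial, and the others hold by the Leibniz rule and
$J=D^{-1}$. This proves the first claim. Hence $\ker\psi$ is a two-sided
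ideal, and $\psi$ sends \eqref{eqn:generators} to
$J^k[D[UV]-DU\cdot V-U\cdot DV]=0$.
\end{proof}

\begin{defn}[{\cite[Definition 2.10]{KS}}]\label{def:Li}
For functions of $t\in(0,1)$, put
$\widetilde J[g](t):=\int_0^tg(z)\,dz/z$ and
$\widetilde J^{-1}[g](t):=t\,g'(t)$. For $\veck\in\Z^r$, we set
\[
 \desLi(\veck)(t):=\widetilde J^{k_r}\bigl[h\widetilde J^{k_{r-1}}
 [\,\cdots h\widetilde J^{k_1}[h]\cdots]\bigr](t),\qquad
 h(t):=\frac t{1-t}+\frac{t\log t}{(1-t)^2}.
\]
\end{defn}

The substitution $t=e^{-x}$ turns $\widetilde J$, $\widetilde J^{-1}$ and $h$
into $J$, $D$ and $f$, respectively. Therefore
\begin{equation}\label{eqn:Li=psi}
 \desLi(\veck)(e^{-x})=\psi(j^{k_r}y\cdots j^{k_1}y)(x)\qquad(x>0).
\end{equation}

\section{Main results}\label{sec:main}

In \S\ref{subsec:key} we evaluate $\deszeta_r$ at integer points. The shuffle
product formula is deduced in \S\ref{subsec:product}.

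\subsection{The iterated integral/differential expression}\label{subsec:key}

To make an induction on $r$ possible, we allow the first factor in Lemma
\ref{lem:real} to be an arbitrary $\varphi\in\mathcal S$. For
$\re s_1,\dots,\re s_r>0$, put
\[
 I_r(\varphi;\vecs):=\int_{(0,\infty)^r}\varphi(x_1+\cdots+x_r)
 \prod_{m=2}^rf(x_m+\cdots+x_r)
 \prod_{m=1}^r\frac{x_m^{s_m-1}}{\Gamma(s_m)}\,dx_m.
\]
Since $\varphi$ decays exponentially and $f$ is bounded, the integral
converges absolutely and is holomorphic in this region. We write
$\vecs'=(s_2,\dots,s_r)$.

\begin{lem}\label{lem:two rules}
For $\varphi\in\mathcal S$ and $\re s_1,\dots,\re s_r>0$, we have
\begin{align}
 I_r(\varphi;s_1,\vecs')&=I_r(D\varphi;s_1+1,\vecs'),\label{eqn:shift}\\
 I_r(\varphi;1,\vecs')&=
 \begin{cases}
  J[\varphi](0)&(r=1),\\
  I_{r-1}(fJ[\varphi];\vecs')&(r\ge2).
 \end{cases}\label{eqn:drop}
\end{align}
\end{lem}

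\begin{proof}
Integrate over $x_1$ first; this variable does not occur in the factors $f$.
Put $a=x_2+\cdots+x_r$, with $a=0$ if $r=1$. Integration by parts gives
\[
 \int_0^\infty\varphi(x_1+a)\frac{x_1^{s_1-1}}{\Gamma(s_1)}\,dx_1
 =\int_0^\infty D[\varphi](x_1+a)\frac{x_1^{s_1}}{\Gamma(s_1+1)}\,dx_1,
\]
which proves \eqref{eqn:shift}. For $s_1=1$ the left-hand side is
$J[\varphi](a)$. If $r\ge2$, this combines with the factor
$f(x_2+\cdots+x_r)=f(a)$, which proves \eqref{eqn:drop}.
\end{proof}

\begin{prop}\label{prop:evaluation}
Let $\varphi\in\mathcal S$, and let $E$ be an entire function on $\C^r$ that
extends $I_r(\varphi;\,\cdot\,)$. Then for every $\veck\in\Z^r$ we have
\[
 E(\veck)=J^{k_r}\bigl[fJ^{k_{r-1}}[\,\cdots fJ^{k_1}[\varphi]\cdots]\bigr](0).
\]
\end{prop}

\begin{proof}
Fix $\vecs'$ with positive real parts and an integer $N\ge0$ with $k_1+N\ge1$.
By \eqref{eqn:shift}, we have
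\[
 E(s_1,\vecs')=I_r(D^N\varphi;s_1+N,\vecs')
\]
for $\re s_1>0$. Both sides are holomorphic for $\re s_1>-N$, so the equality
also holds at $s_1=k_1$. Applying \eqref{eqn:shift} from right to left
$k_1+N-1$ times, we get
\[
 E(k_1,\vecs')=I_r(D^N\varphi;k_1+N,\vecs')=I_r(J^{k_1-1}[\varphi];1,\vecs').
\]
Now use \eqref{eqn:drop}. If $r=1$, it gives $E(k_1)=J^{k_1}[\varphi](0)$, as
required. If $r\ge2$, it shows that the entire function $E(k_1,\,\cdot\,)$
extends $I_{r-1}(fJ^{k_1}[\varphi];\,\cdot\,)$. Since
$fJ^{k_1}[\varphi]\in\mathcal S$, the claim follows by induction on $r$.
\end{proof}

\begin{thm}\label{thm:key}
For every $\veck\in\Z^r$ we have
\[
 \deszeta_r(\veck)
 =J^{k_r}\bigl[fJ^{k_{r-1}}[\,\cdots fJ^{k_1}[f]\cdots]\bigr](0)
 =\psi(j^{k_r}y\cdots j^{k_1}y)(0).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:entire} and Lemma \ref{lem:real}, we may take
$\varphi=f$ and $E=\deszeta_r$ in Proposition \ref{prop:evaluation}.
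\end{proof}

\subsection{The shuffle product formula}\label{subsec:product}

It remains to evaluate Lemma \ref{lem:psi} at $x=0$.

\begin{thm}\label{thm:main}
For every $r\in\N$ and $\veck\in\Z^r$ we have
\[
 \lim_{t\to1-0}\desLi(\veck)(t)=\deszeta_r(\veck).
\]
The $\Q$-linear map $\deszeta_\shuffle\colon\mathcal H\to\R$ given by
$\deszeta_\shuffle(1):=1$ and
\[
 \deszeta_\shuffle(j^{k_r}y\cdots j^{k_1}y):=\deszeta_r(k_1,\dots,k_r)
\]
is well defined and is a $\Q$-algebra homomorphism.
\end{thm}

\begin{proof}
Elements of $\mathcal S$ are continuous at $0$, so the limit formula follows
from \eqref{eqn:Li=psi} and Theorem \ref{thm:key}. By the same theorem,
$\deszeta_\shuffle(w)=\psi(w)(0)$ for all $w\in\mathcal W$. By Lemma
\ref{lem:psi}, this map is multiplicative and vanishes on $\mathcal L$.
\end{proof}

We close with a check at indices of opposite signs.

\begin{exa}\label{exa:check}
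We have $B(x)=1-x/2+x^2/12+\cdots$ and $J[f]=-B$. Theorem \ref{thm:key} gives
\begin{gather*}
 \deszeta_1(1)=-B(0)=-1,\qquad \deszeta_1(-1)=-f'(0)=-\tfrac16,\\
 \deszeta_2(0,0)=f(0)^2=\tfrac14,\qquad
 \deszeta_2(1,-1)=(fB)'(0)=\tfrac5{12}.
\end{gather*}
The relation $dy\sh jy=dyjy-yy$ thus becomes
$(-\frac16)(-1)=\frac5{12}-\frac14$.
\end{exa}

\appendix
\section{On the definition of $\mathcal H$}\label{sec:appendix}

Definition \ref{def:H} is the algebra denoted by $\mathcal B_0'$ in
\cite[\S3.1]{EMS}. That paper identifies it with
$\Q\langle d,j,y\rangle/(\mathcal T+\widetilde{\mathcal L})$, and
\cite[\S2.1]{KS} uses the latter presentation. Here the rules
\eqref{eqn:rules} are applied to all words, $\mathcal T$ is the span of the
non-admissible words, and $\widetilde{\mathcal L}$ is the ideal generated by
\eqref{eqn:generators} in the whole of $(\Q\langle d,j,y\rangle,\sh)$.

This second presentation cannot be taken literally. The space $\mathcal T$ is
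not an ideal, because $j\sh jy=j^2y+jyj$. Moreover, \eqref{eqn:generators}
with $k=0$ and $u=v=y$ is $\ell=dyy-2ydy$. From
\[
 j\sh dyy=dyyj-yy,\qquad j\sh ydy=ydyj-yy
\]
we get $yy=j\sh\ell-\ell j\in\mathcal T+\widetilde{\mathcal L}$, whereas
$\deszeta_2(0,0)=1/4\ne0$. So the ideal in the theorem of \cite{KS} has to be
formed inside $\mathcal W$, as in Definition \ref{def:H}. No product formula
is lost in this way: we have proved
$\deszeta_\shuffle(w\sh w')=\deszeta_\shuffle(w)\deszeta_\shuffle(w')$ for all
admissible words $w,w'$, before taking any quotient.

\begin{thebibliography}{FKMT}

\bibitem[EMS]{EMS} Ebrahimi-Fard, K., Manchon, D., and Singer, J.,
The Hopf algebra of ($q$-)multiple polylogarithms with non-positive arguments,
\textit{Int. Math. Res. Not.} (2017), no. 16, 4882--4922; arXiv:1503.02977.

\bibitem[FKMT]{FKMT} Furusho, H., Komori, Y., Matsumoto, K., and Tsumura, H.,
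Desingularization of complex multiple zeta-functions,
\textit{Amer. J. Math.} {\bf 139} (2017), 147--173; arXiv:1508.06920.

\bibitem[GS]{GS} Gel'fand, I. M., and Shilov, G. E.,
\textit{Generalized Functions, Vol. 1: Properties and Operations},
Academic Press, 1964.

\bibitem[J]{J} Joyner, S.,
On a generalization of Chen's iterated integrals, arXiv:0801.0023.

\bibitem[K1]{K1} Komiyama, N.,
Shuffle-type product formulae of desingularized values of multiple
zeta-functions, \textit{RIMS K\^oky\^uroku Bessatsu} {\bf B83} (2020), 83--104.

\bibitem[K2]{K2} Komiyama, N.,
On shuffle-type functional relations of desingularized multiple
zeta-functions, arXiv:2002.09486.

\bibitem[KS]{KS} Komiyama, N., and Shinohara, T.,
Shuffle product of desingularized multiple zeta functions at integer points,
\textit{J. Algebra} {\bf 684} (2025), 394--440; arXiv:2302.11444.

\end{thebibliography}
\end{document}
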